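\documentclass[letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\cost}{\operatorname{cost}}
\newcommand{\CH}{\mathcal{CH}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\LARGE A Near-Quadratic Algorithm for the Euclidean\\ Minimum-Diameter Spanning Tree Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Euclidean minimum-diameter spanning tree problem: connect $n$ given points by a spanning tree whose longest path is as short as possible.
The best exact algorithm known so far, due to Chan (SODA 2002), takes $\tilde O(n^{17/6})$ time in the plane and $\tilde O(n^{3-\Theta(1/d^2)})$ time in $\mathbb{R}^d$.
We give a deterministic algorithm of $O(n^2\log^3 n)$ time in the plane, and a randomized algorithm of $\tilde O(n^{3-1/(2d)})$ expected time in any fixed dimension $d$.
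We also show that the planar problem is at least as hard as integer 3SUM.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a set of $n$ points in $\mathbb{R}^d$, where $d\geq 2$ is a constant.
The \emph{diameter} of a spanning tree of $P$ is the Euclidean length of its longest path.
The \emph{minimum-diameter spanning tree} (MDST) problem asks for a spanning tree of $P$ of smallest diameter.

Ho, Lee, Chang, and Wong~\cite{Ho91} showed in 1991 that some optimal tree has at most two non-leaf vertices, and derived an $O(n^3)$ time algorithm.
In 2002, Chan~\cite{Chan03} reduced the time to $\tilde O(n^{3-c_d})$, where $\tilde O(\cdot)$ hides factors that are $O(n^{\varepsilon})$ for every fixed $\varepsilon>0$.
Here $c_2=1/6$, and in general $c_d\leq 1/(2d+2)$ and $c_d=\Theta(1/d^2)$.
To our knowledge, these bounds have not been improved since, and it has remained open whether near-quadratic time is achievable in the plane.

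Our main result answers this question. We solve the planar problem deterministically in $O(n^2\log^3 n)$ time and $O(n^2)$ space.
For every fixed $d$, we also give an algorithm of $O(n^{3-1/(2d)}\log^{O(1)} n)$ expected time, so that the saving in the exponent is of order $1/d$ instead of $1/d^2$.

Finally, we reduce integer 3SUM to the planar problem in $O(n\log n)$ time.
Since 3SUM was recently solved in truly subquadratic time~\cite{AV26}, this does not exclude a slightly subquadratic MDST algorithm.
It does limit the room for improvement: the best published bound for 3SUM is $O(n^{1.921})$~\cite{Sum26}, so an $O(n^{1.9})$ time MDST algorithm would also advance 3SUM.

\paragraph{Related Work.}
In a weighted graph, finding an MDST is equivalent to finding an absolute 1-center~\cite{HT95}.
For points in the plane, approximation schemes were given by Gudmundsson et al.~\cite{GHPSW04} and by Spriggs et al.~\cite{SKBSS04}; the latter takes $O(n+1/\varepsilon^3)$ time.
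Gudmundsson et al.\ also solved in $O(n^2\log n)$ time a variant that covers $P$ by two \emph{congruent} disks centered in $P$ and minimizes their radius plus the distance between their centers.
In that variant the two centers determine the partition of $P$.
In the MDST problem the radii are independent, and a single pair of centers may have linearly many relevant partitions.

The problem thus belongs to the family of two-center problems.
The planar 2-center problem was solved in near-linear time by Sharir~\cite{Sharir97}, and further work, including~\cite{Chan99a,Eppstein97}, led to an $O(n\log n)$ time algorithm~\cite{COWX24}.
If the centers must be input points, $O(n^{4/3}\log^5 n)$ time suffices~\cite{ASW98}.

Our starting point is the algorithm of Wang and Xue~\cite{WX19} for the bichromatic 2-center problem.
In its ``nearby case'', which follows the scheme of~\cite{Chan99a,Eppstein97,Sharir97}, one guesses a reference common to both optimal disks and sorts the input with respect to it.
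The joint covering condition then splits into a monotone condition on each disk alone.
We use this idea with a different kind of reference, as explained in Section~\ref{sec:plane}.

\paragraph{Outline.}
Section~\ref{sec:pre} restates the problem in terms of two balls.
The planar algorithm is in Section~\ref{sec:plane}, the algorithm for higher dimensions in Section~\ref{sec:high}, and the reduction from 3SUM in Section~\ref{sec:hard}.

\section{Preliminaries}
\label{sec:pre}

We work on a real RAM with square roots. We assume $n\geq 3$ and make no general position assumption.
Let $\Delta^*$ be the diameter of an MDST of $P$.
Let $\Delta_0$ be the smallest diameter of a spanning \emph{star} of $P$; trying all centers gives $\Delta_0$ in $O(n^2)$ time.

We write $|ab|$ for the distance between $a$ and $b$, and $\CH(A)$ for the convex hull of a set $A$.
All balls are closed, have their centers in $P$, and may have radius zero.
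For two balls $D_1,D_2$ with centers $c_1,c_2$ and radii $r_1,r_2$, define
\[
\cost(D_1,D_2)=r_1+|c_1c_2|+r_2 .
\]
We call $(D_1,D_2)$ a \emph{covering pair} if $P\subseteq D_1\cup D_2$.
A covering pair is \emph{proper} if neither ball alone contains $P$.
The next lemma is a form of the characterization in~\cite{HT95,Ho91}. We include the short proof.

\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item From a covering pair one can build in $O(n)$ time a spanning tree of diameter at most $\max\{\cost(D_1,D_2),2r_1,2r_2\}$. If the pair is proper, this maximum equals $\cost(D_1,D_2)$.
\item There is a covering pair with $\cost(D_1,D_2)=\Delta^*$ and $r_1,r_2\leq \Delta^*/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, join $c_1$ to $c_2$ if they are distinct, and join every other point to the center of a ball that contains it.
A path using the edge $c_1c_2$ has length at most $\cost(D_1,D_2)$, and any other path has length at most $2\max\{r_1,r_2\}$.
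If the pair is proper, then neither ball contains the other, so $|r_1-r_2|<|c_1c_2|$.
Hence $2\max\{r_1,r_2\}=r_1+r_2+|r_1-r_2|<\cost(D_1,D_2)$.

For the second part, let $m$ be the midpoint of a longest path of an MDST.
Every vertex is within tree distance $\Delta^*/2$ of $m$, because the path from the vertex to $m$ can be extended by one of the two halves of the longest path.
Let $c_1c_2$ be a tree edge containing $m$, and set $r_i=\Delta^*/2-|mc_i|\geq 0$.
A vertex on the side of $c_i$ of this edge is within tree distance $r_i$, and hence within Euclidean distance $r_i$, of $c_i$.
So the two balls cover $P$, and their cost is $\Delta^*$.
\end{proof}

The following observation is the familiar separation of two balls by their radical hyperplane.

\begin{observation}\label{obs:radical}
If $(D_1,D_2)$ is a covering pair, then $\CH(P\setminus D_1)$ and $\CH(P\setminus D_2)$ are disjoint.
\end{observation}
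\begin{proof}
The function $f(z)=(|zc_1|^2-r_1^2)-(|zc_2|^2-r_2^2)$ is affine.
It is positive on $P\setminus D_1\subseteq D_2\setminus D_1$ and negative on $P\setminus D_2\subseteq D_1\setminus D_2$.
\end{proof}

We use additively weighted Voronoi diagrams~\cite{Fortune87}, combined with planar point location~\cite{EGS86}, in the following form.

\begin{lemma}[\cite{EGS86,Fortune87}]\label{lem:voronoi}
Points $p_1,\ldots,p_k$ in the plane with weights $w_1,\ldots,w_k\geq 0$ can be preprocessed in $O(k\log k)$ time and $O(k)$ space so that, for any query point $q$, an index minimizing $w_i+|p_iq|$ is found in $O(\log k)$ time.
\end{lemma}

\paragraph{Remark.}
We also need four standard queries on a convex polygon: testing whether it contains a given point, finding its extreme vertex in a given direction, intersecting it with a line, and finding its point nearest to a given point.
Each takes $O(\log n)$ time when the vertices are stored in an array~\cite{CD87,Edelsbrunner85}.
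The convex hull of a growing planar set can be kept in a balanced search tree in $O(\log n)$ time per insertion~\cite{Preparata79}.
With subtree sizes, this tree simulates an array access in $O(\log n)$ time.
Hence each of the four \emph{hull queries} takes $O(\log^2 n)$ time on the current hull, which is fast enough for us.

\section{The Planar Algorithm}
\label{sec:plane}

We begin with an overview.
Unless a star is optimal, Lemma~\ref{lem:tree} tells us to look for a proper covering pair of minimum cost.
Only $O(n^2)$ disks need to be considered, and we can afford polylogarithmic time for each.
The difficulty is that both the covering condition and the term $|c_1c_2|$ of the cost involve the two disks together.

In the nearby case of~\cite{WX19}, the two disks are decoupled by a point common to both, which is guessed from a set of constant size.
No such guess is available here, since the optimal disks may be almost tangent or of very different sizes.
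The ``distant case'' of~\cite{WX19} does not apply either, because it moves a center continuously.

Our reference is instead a \emph{direction} along which the points missed by one disk all come before the points missed by the other.
Once such a direction is fixed, the covering condition is certified by comparing two numbers, one from each disk, and Lemma~\ref{lem:voronoi} takes care of the cost.
The main geometric fact, proved in Section~\ref{sec:dir}, is that each optimal disk can compute such a direction \emph{without knowing the other disk}.
The two disks may compute different directions, but every direction between these two works as well.
In Section~\ref{sec:common} we use this to give each disk $O(\log n)$ directions, so that the optimal disks share one that works.
Section~\ref{sec:search} completes the algorithm.

\subsection{A Separating Direction for Each Disk}
\label{sec:dir}

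An \emph{anchored disk} is an ordered pair $\alpha=(p_\alpha,x_\alpha)\in P\times P$, possibly with $p_\alpha=x_\alpha$.
It represents the disk $D_\alpha$ with center $p_\alpha$ and radius $r_\alpha=|p_\alpha x_\alpha|$, and $x_\alpha$ is its \emph{anchor}.
Define
\[
R_\alpha=P\setminus D_\alpha,\qquad K_\alpha=\CH(R_\alpha),\qquad \cost(\alpha,\beta)=\cost(D_\alpha,D_\beta).
\]
A pair $(\alpha,\beta)$ is \emph{tight} if $P\subseteq D_\alpha\cup D_\beta$, $x_\alpha\in R_\beta$, and $x_\beta\in R_\alpha$.
That is, the two disks cover $P$, and each anchor is covered only by its own disk.

\begin{lemma}\label{lem:tight}
If $\Delta^*<\Delta_0$, then there is a tight pair of cost at most $\Delta^*$.
\end{lemma}
\begin{proof}
Take the pair $(D_1,D_2)$ of Lemma~\ref{lem:tree}(2).
It is proper, since otherwise the star centered at $c_1$ or at $c_2$ would have diameter at most $\Delta^*$.

Let $x_1$ be a point of $P\setminus D_2$ farthest from $c_1$, and let $\alpha=(c_1,x_1)$.
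Then $D_\alpha\subseteq D_1$, so $R_\alpha\neq\emptyset$, and $(D_\alpha,D_2)$ still covers $P$.
Let $x_2$ be a point of $R_\alpha$ farthest from $c_2$, and let $\beta=(c_2,x_2)$.
Then $D_\beta\subseteq D_2$, and $(D_\alpha,D_\beta)$ covers $P$.
We have $x_2\in R_\alpha$ and $x_1\in P\setminus D_2\subseteq R_\beta$.
Neither radius has increased.
\end{proof}

Call $\alpha$ \emph{useful} if $R_\alpha\neq\emptyset$ and $x_\alpha\notin K_\alpha$.
By Observation~\ref{obs:radical}, both members of a tight pair are useful.
From now on we consider only useful anchored disks.

For each of them we define a unit vector $u_\alpha$.
Let $z$ be the point of $K_\alpha$ nearest to $p_\alpha$. There are two cases.

\begin{enumerate}
\item If $z\notin D_\alpha$, let $u_\alpha$ be the direction from $p_\alpha$ to $z$.

\item If $z\in D_\alpha$, walk along the segment from $z$ to $x_\alpha$, and let $w$ be the last point that belongs to $K_\alpha$.
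Since $x_\alpha\notin K_\alpha$, we have $w\neq x_\alpha$, and $w$ is on the boundary of $K_\alpha$.
The point $w$ lies in $D_\alpha$ by convexity, whereas no vertex of $K_\alpha$ does.
Hence $w$ is in the relative interior of an edge $e$ of $K_\alpha$ (if $K_\alpha$ is a segment, then $e=K_\alpha$).
Let $\ell$ be the line containing $e$.
The interval $\ell\cap D_\alpha$ contains $w$ and neither endpoint of $e$, so
\begin{equation}\label{eq:chord}
\ell\cap D_\alpha\subseteq e\subseteq K_\alpha .
\end{equation}
In particular, $x_\alpha\notin\ell$.
Let $u_\alpha$ be the unit normal of $\ell$ with $\ip{u_\alpha}{x_\alpha}<\ip{u_\alpha}{w}$.
\end{enumerate}

The next lemma is the key to our algorithm. It says that this one direction separates $K_\alpha$ from \emph{every} convex subset of $D_\alpha\setminus K_\alpha$ that contains the anchor.

\begin{lemma}\label{lem:key}
Let $C$ be a convex set with $x_\alpha\in C\subseteq D_\alpha$ and $C\cap K_\alpha=\emptyset$.
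Then $\ip{u_\alpha}{v}<\ip{u_\alpha}{y}$ for all $v\in C$ and $y\in K_\alpha$.
\end{lemma}
\begin{proof}
In the first case, $z$ is the point of the convex set $K_\alpha$ nearest to $p_\alpha$, so $\ip{u_\alpha}{y-z}\geq 0$. Therefore
\[
\ip{u_\alpha}{v-p_\alpha}\leq r_\alpha<|p_\alpha z|\leq\ip{u_\alpha}{y-p_\alpha}.
\]

In the second case, $C$ does not meet $\ell$, by~\eqref{eq:chord}.
Being convex, $C$ lies in the open halfplane bounded by $\ell$ that contains $x_\alpha$.
Thus $\ip{u_\alpha}{v}<\ip{u_\alpha}{w}$.

It remains to show that $\ip{u_\alpha}{w}\leq\ip{u_\alpha}{y}$.
This is clear if $K_\alpha=e$.
Otherwise $K_\alpha$ is a polygon on one side of $\ell$, and near $w$ it coincides with a closed halfplane bounded by $\ell$.
If this halfplane contained $x_\alpha$, then the points of the segment $wx_\alpha$ close to $w$ would belong to $K_\alpha$, contrary to the choice of $w$.
So $K_\alpha$ lies on the other side of $\ell$, as required.
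\end{proof}

We say that a vector $u$ \emph{certifies} the ordered pair $(\alpha,\beta)$ if
\begin{equation}\label{eq:cert}
\max_{v\in R_\beta}\ip{u}{v}\;<\;\min_{y\in R_\alpha}\ip{u}{y}.
\end{equation}
For a fixed $u$, each side of~\eqref{eq:cert} depends on only one of the two disks.

\begin{lemma}\label{lem:cert}
\begin{enumerate}
\item If some vector certifies $(\alpha,\beta)$, then $(D_\alpha,D_\beta)$ is a proper covering pair.
\item If $(\alpha,\beta)$ is tight, then $u_\alpha$ and $-u_\beta$ are not antipodal, and every direction on the shorter closed arc of the unit circle between them certifies $(\alpha,\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Inequality~\eqref{eq:cert} implies $R_\alpha\cap R_\beta=\emptyset$, which means that the disks cover $P$.
The pair is proper because $\alpha$ and $\beta$ are useful.

Suppose that $(\alpha,\beta)$ is tight.
The set $K_\beta$ contains $x_\alpha$.
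It lies in $D_\alpha$ because $R_\beta\subseteq D_\alpha$, and it is disjoint from $K_\alpha$ by Observation~\ref{obs:radical}.
Lemma~\ref{lem:key} with $C=K_\beta$ shows that $u_\alpha$ certifies $(\alpha,\beta)$.
In the same way $u_\beta$ certifies $(\beta,\alpha)$, that is, $-u_\beta$ certifies $(\alpha,\beta)$.
The certifying vectors are the solutions of the inequalities $\ip{u}{y-v}>0$ for $y\in R_\alpha$ and $v\in R_\beta$.
They therefore form a convex cone that does not contain the origin, and the second part follows.
\end{proof}

\subsection{Choosing a Common Direction}
\label{sec:common}

Sort the distinct vectors among all $u_\alpha$ and $-u_\alpha$ counterclockwise as $v_0,v_1,\ldots,v_{m-1}$, where $m\leq 2n^2$.
Build a tree $\mathcal{T}$ on the indices $0,\ldots,m-1$ as follows.
The root is $0$, and its only subtree is a balanced binary search tree on $1,\ldots,m-1$.
The height of $\mathcal{T}$ is $O(\log n)$.
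For each node $k$, define
\begin{align*}
A_k&=\{\alpha: u_\alpha=v_i \text{ for some $i$ in the subtree rooted at $k$}\},\\
B_k&=\{\beta: -u_\beta=v_j \text{ for some $j$ in the subtree rooted at $k$}\}.
\end{align*}
The subtrees rooted at one level of $\mathcal{T}$ are disjoint. Hence the sum of $|A_k|+|B_k|$ over the nodes of any level is at most $2n^2$.

\begin{lemma}\label{lem:common}
For every tight pair $(\alpha,\beta)$, there is a node $k$ such that $\alpha\in A_k$, $\beta\in B_k$, and $v_k$ certifies $(\alpha,\beta)$.
\end{lemma}
\begin{proof}
Let $u_\alpha=v_i$ and $-u_\beta=v_j$, and consider the shorter closed arc between these two directions (a single point if $i=j$).
By Lemma~\ref{lem:cert}(2), it suffices to find a common ancestor $k$ of $i$ and $j$ with $v_k$ on this arc, where a node counts as its own ancestor.
If the arc contains $v_0$, take $k=0$.
Otherwise $i,j\geq 1$, and the arc contains $v_k$ for every $k$ with $\min\{i,j\}\leq k\leq\max\{i,j\}$.
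The lowest common ancestor of $i$ and $j$ in the binary search tree is such a $k$.
\end{proof}

Let $\mu_k$ be the minimum cost of a pair in $A_k\times B_k$ certified by $v_k$, with $\mu_k=\infty$ if there is none.

\begin{corollary}\label{cor:opt}
$\Delta^*=\min\{\Delta_0,\min_k\mu_k\}$.
\end{corollary}
\begin{proof}
Clearly $\Delta^*\leq\Delta_0$, and $\Delta^*\leq\mu_k$ for every $k$ by Lemmas~\ref{lem:cert}(1) and~\ref{lem:tree}(1).
If $\Delta^*<\Delta_0$, then Lemmas~\ref{lem:tight} and~\ref{lem:common} give a node $k$ with $\mu_k\leq\Delta^*$.
\end{proof}

\subsection{Computing $\Delta^*$}
\label{sec:search}

At node $k$, give each $\alpha\in A_k$ the \emph{key} $\min_{y\in R_\alpha}\ip{v_k}{y}$, and give each $\beta\in B_k$ the key $\max_{y\in R_\beta}\ip{v_k}{y}$.
An anchored disk that belongs to both sets is treated as two separate elements.
By~\eqref{eq:cert}, $v_k$ certifies $(\alpha,\beta)$ if and only if the key of $\beta$ is strictly smaller than the key of $\alpha$.

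\begin{lemma}\label{lem:keys}
The useful anchored disks and their vectors $u_\alpha$ can be computed in $O(n^2\log^2 n)$ time and $O(n^2)$ space.
The keys at all nodes of any one level of $\mathcal{T}$ can be computed within the same bounds.
\end{lemma}
\begin{proof}
Fix a center $p\in P$.
Insert the points of $P$ into an initially empty convex hull in order of decreasing distance from $p$.
For $\alpha=(p,x)$, the hull equals $K_\alpha$ just before the first point at distance $|px|$ from $p$ is inserted.
At that moment, a constant number of hull queries decide whether $\alpha$ is useful and find $z$, $w$, $e$, and $u_\alpha$.
By the remark in Section~\ref{sec:pre}, this takes $O(n\log^2 n)$ time per center.

On a fixed level of $\mathcal{T}$, each anchored disk needs at most two keys, and each key is one extreme-vertex query.
So one more pass of the same kind computes all keys of the level.
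\end{proof}

\begin{lemma}\label{lem:node}
Given the keys at node $k$, the value $\mu_k$ and a pair attaining it can be found in $O(N\log^2 n)$ time and $O(N)$ space, where $N=|A_k|+|B_k|$.
\end{lemma}
\begin{proof}
Sort the $N$ elements by key, placing elements of $A_k$ before elements of $B_k$ in case of a tie.
The certified pairs are exactly those $(\alpha,\beta)\in A_k\times B_k$ in which $\beta$ precedes $\alpha$.

Split the list into two halves and handle the pairs inside each half recursively.
In every remaining certified pair, $\beta$ is in the first half and $\alpha$ is in the second, and all such pairs are certified.
Apply Lemma~\ref{lem:voronoi} to the points $p_\beta$ with weights $r_\beta$, for the elements $\beta\in B_k$ of the first half; among coincident points, keep one of least weight.
For each $\alpha\in A_k$ of the second half, a query with $p_\alpha$ returns a $\beta$ minimizing $r_\beta+|p_\beta p_\alpha|$, and hence minimizing $\cost(\alpha,\beta)$.
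The recursion has $O(\log n)$ levels, each of which takes $O(N\log n)$ time.
\end{proof}

The whole algorithm is now as follows.
We compute $\Delta_0$ and the vectors $u_\alpha$, sort the directions, and build $\mathcal{T}$.
We then process $\mathcal{T}$ one level at a time.
By Lemmas~\ref{lem:keys} and~\ref{lem:node}, all values $\mu_k$ of a level are obtained in $O(n^2\log^2 n)$ time and $O(n^2)$ space, and we keep only the best pair seen so far.
After $O(\log n)$ levels, Corollary~\ref{cor:opt} gives $\Delta^*$.
We output the best star if $\Delta^*=\Delta_0$, and otherwise the tree that Lemma~\ref{lem:tree}(1) builds from the best pair.

\begin{theorem}\label{thm:plane}
A minimum-diameter spanning tree of $n$ points in the plane can be computed deterministically in $O(n^2\log^3 n)$ time and $O(n^2)$ space.
\end{theorem}

\section{The Algorithm in Higher Dimensions}
\label{sec:high}

Inclusion~\eqref{eq:chord} is special to the plane: in $\mathbb{R}^3$, a triangle with its vertices outside a ball may meet the ball without cutting it in two.
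For $d\geq 3$ we therefore fix one center and process its radii in blocks, in the spirit of Chan's semi-online technique~\cite{Chan03}.
Monotonicity shows that, for each choice of the other center, only one radius per block has to be tested.

\subsection{Reducing to a Decision Problem}

Fix $p\in P$, and list $P$ as $x_1,\ldots,x_n$ by nondecreasing distance from $p$.
Let $r_i=|px_i|$ and $s_i(q)=\max_{j>i}|qx_j|$, where an empty maximum is $0$. Define
\[
F_q(r,s)=\max\{r+|pq|+s,\;2r,\;2s\},\qquad
\Delta_p=\min_{q\in P}\ \min_{1\leq i\leq n}F_q(r_i,s_i(q)).
\]

\begin{observation}\label{obs:delta}
$\Delta^*=\min_{p\in P}\Delta_p$.
\end{observation}
\begin{proof}
The balls with centers $p,q$ and radii $r_i,s_i(q)$ cover $P$, so $\Delta^*\leq\Delta_p$ by Lemma~\ref{lem:tree}(1).
Conversely, take the pair $(D_1,D_2)$ of Lemma~\ref{lem:tree}(2), and let $p=c_1$, $q=c_2$, and $i=|P\cap D_1|$.
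Then $r_i$ and $s_i(q)$ are at most the radii of $D_1$ and $D_2$, respectively, so $F_q(r_i,s_i(q))\leq\Delta^*$.
\end{proof}

A single value $\Delta_p$, with a covering pair attaining it, can be computed in $O(n^2)$ time by scanning the list backwards once for each $q$.
To avoid doing so for every $p$, we use a standard randomized argument (see, e.g.,~\cite{Chan99b}).
We visit the points $p$ in random order and maintain the smallest value $\Delta$ found so far.
For the first point we compute $\Delta_p$.
For each later point we first decide whether $\Delta_p<\Delta$, and compute $\Delta_p$ only if so.
The $t$-th point causes a computation with probability at most $1/t$, so these computations take $O(n^2\log n)$ expected time in total.
It remains to solve the following problem.

\medskip\noindent
\textbf{The Decision Problem.} Given $p\in P$ and a value $\Delta$, determine whether $\Delta_p<\Delta$.

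\subsection{Solving the Decision Problem}

By a \emph{range} we mean a semialgebraic set in $\mathbb{R}^d$ defined by a constant number of polynomial inequalities of constant degree.
We use the following result of Agarwal, Matou\v{s}ek, and Sharir.

\begin{lemma}[{\cite[Theorem 1.4]{AMS13} and its proof}]\label{lem:ams}
For any fixed $\varepsilon>0$, a partition tree on an arbitrary set $P$ of $n$ points in $\mathbb{R}^d$ can be built in $O(n^{1+\varepsilon})$ expected time with the following property.
For any range $\gamma$, the set $P\cap\gamma$ can be obtained in $O(Q)$ time as a disjoint union of $O(Q)$ canonical subsets, where $Q=n^{1-1/d}\log^{O(1)}n$.
\end{lemma}

Here the canonical subsets are the single points and the sets stored at the nodes of the tree.
This includes the nodes of the auxiliary trees for points on the zero set of a partitioning polynomial, which we regard as subtrees.
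Any two canonical subsets are nested or disjoint.
We build the tree once and order $P$ by a depth-first traversal. Each canonical subset is then an interval of this order.

\begin{lemma}\label{lem:batch}
Let $\Gamma_1,\ldots,\Gamma_b$ be families of at most $b$ ranges each, where $b\leq n$.
In $O((n+b^2Q)\log n)$ time we can find, for every $q\in P$, the smallest $i$ such that no range of $\Gamma_i$ contains $q$, or report that there is no such $i$.
\end{lemma}
\begin{proof}
Convert the ranges into $O(b^2Q)$ intervals by Lemma~\ref{lem:ams}, and bucket the endpoints by position.
Sweep $P$ in order.
For each $i$, maintain the number of intervals from $\Gamma_i$ that contain the current point, and keep the indices whose number is zero in a balanced search tree.
Each endpoint and each point of $P$ takes $O(\log n)$ time.
\end{proof}

Set $b=\lceil n^{1/(2d)}\rceil$, and divide $\{1,\ldots,n\}$ into $O(n/b)$ blocks of at most $b$ consecutive indices.
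For a block $I$ and $i\in I$, let
\[
s_i^I(q)=\max_{j\in I,\ j>i}|qx_j|,\qquad t_I(q)=\max_{j>\max I}|qx_j|.
\]
Call $i\in I$ \emph{locally feasible} for $q$ if $F_q(r_i,s_i^I(q))<\Delta$.
Let $\lambda_I(q)$ be the smallest such index, if one exists.

\begin{observation}\label{obs:block}
Some $i\in I$ satisfies $F_q(r_i,s_i(q))<\Delta$ if and only if $\lambda=\lambda_I(q)$ exists and $F_q(r_\lambda,t_I(q))<\Delta$.
\end{observation}
\begin{proof}
The function $F_q$ is nondecreasing in both arguments, and $s_i(q)=\max\{s_i^I(q),t_I(q)\}$.
So $F_q(r_i,s_i(q))<\Delta$ holds if and only if $i$ is locally feasible and $F_q(r_i,t_I(q))<\Delta$.
The latter inequality remains true when $i$ decreases.
\end{proof}

For each block $I$ we apply Lemma~\ref{lem:batch} twice, with families indexed by $i\in I$.
In the first application, $\Gamma_i$ consists of the set $\{q: F_q(r_i,0)\geq\Delta\}$ and the sets $\{q:F_q(r_i,|qx_j|)\geq\Delta\}$ for $j\in I$ with $j>i$.
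These are ranges, since each is either the whole space or the complement of an intersection of at most two open balls or ellipsoids.
The answer for $q$ is $\lambda_I(q)$.
In the second application, $\Gamma_i$ consists of the halfspaces $\{q:|qx_j|>|qx_i|\}$ for $j\in I\setminus\{i\}$.
The answer for $q$ identifies a point of the block farthest from $q$.

We process the blocks from last to first.
The second application lets us update all values $t_I(q)$ in $O(n)$ time per block.
The first lets us perform the test of Observation~\ref{obs:block} in constant time for each $q$.
We have $\Delta_p<\Delta$ if and only if some test succeeds.

Since $b^2Q=O(n\log^{O(1)}n)$, the decision problem is solved in $O((n^2/b)\log^{O(1)}n)$ time.
We solve it fewer than $n$ times. Together with Observation~\ref{obs:delta} and Lemma~\ref{lem:tree}(1), this proves the following.

\begin{theorem}\label{thm:high}
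For every fixed $d\geq 2$, a minimum-diameter spanning tree of $n$ points in $\mathbb{R}^d$ can be computed by a Las Vegas algorithm in $O(n^{3-1/(2d)}\log^{O(1)}n)$ expected time.
\end{theorem}

\section{The Reduction from 3SUM}
\label{sec:hard}

We use the following standard form of 3SUM~\cite{GO95}: given nonempty sets $X,Y,Z$ of $n$ integers in total, all in $[-M,M]$ for an integer $M\geq 1$, decide whether $x=y+z$ for some $x\in X$, $y\in Y$, and $z\in Z$.
In our instance, the center of one disk chooses $z$.
The two crossing points of the disk boundaries choose $x$ and $y$ by falling into gaps in two sequences of points.
Encoding numbers by gaps is common in such reductions. In particular, Blank et al.~\cite{Blank26} use it for the 2-center problem in $\mathbb{R}^3$.

Let $L=1000M^2$, $\bar X=X\cup\{-3M,3M\}$, and $\bar Y=Y\cup\{-3M,3M\}$.
The set $P$ consists of the following points.
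\begin{itemize}
\item $a^*=(-16L+M,\,0)$ and $b^*=(16L-M,\,0)$.
\item $a_z=(-6L,\,\tfrac58z)$ and $b_z=(6L,\,-\tfrac58z)$, for each $z\in Z$.
\item $f_{st}=\bigl(\tfrac56(s+t),\ 8L+\tfrac58(t-s)\bigr)$, for every two consecutive elements $s<t$ of $\bar X$.
\item $g_{st}=\bigl(\tfrac56(s+t),\ -8L-\tfrac58(t-s)\bigr)$, for every two consecutive elements $s<t$ of $\bar Y$.
\end{itemize}
Each point is within $7M<0.01L$ of one of the six \emph{base points} $(\pm16L,0)$, $(\pm6L,0)$, and $(0,\pm8L)$.

\begin{observation}\label{obs:dist}
Write $\xi\simeq\eta$ if $\eta\leq\xi\leq\eta+0.01$. For all $z,z'\in Z$, we have $|a_zb_{z'}|\simeq 12L$ and
\begin{align*}
|a_za^*|&\simeq 10L-M, & |a_zf_{st}|&\simeq 10L+t-z/2, & |a_zg_{st}|&\simeq 10L+t+z/2,\\
|b_zb^*|&\simeq 10L-M, & |b_zf_{st}|&\simeq 10L-s+z/2, & |b_zg_{st}|&\simeq 10L-s-z/2.
\end{align*}
\end{observation}
\begin{proof}
Each distance has the form $\|v+\delta\|$, where $v$ is the difference of the two base points, $\|v\|\geq 10L$, and $\|\delta\|\leq 7M$.
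The stated value is $\eta=\|v\|+\ip{\delta}{v}/\|v\|$.
For example, for $f_{st}-a_z$ we have $v/\|v\|=(\frac35,\frac45)$, and its inner product with $\delta$ is $\frac12(s+t)+\frac12(t-s-z)=t-z/2$.
Finally, since $\eta\geq 5L$,
\[
\eta\leq\|v+\delta\|\leq\sqrt{\eta^2+\|\delta\|^2}\leq\eta+\frac{\|\delta\|^2}{2\eta}\leq\eta+\frac{49M^2}{10L}<\eta+0.01.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:reduction}
The 3SUM instance has a solution if and only if $\Delta^*\leq 32L+1/4$.
\end{lemma}
\begin{proof}
Suppose that $x=y+z$, and let $\rho=(x+y)/2$.
Then $|\rho|\leq M$ and $\rho=x-z/2=y+z/2$.
Let $D_1$ have center $a_z$ and radius $10L+\rho+0.01$, and let $D_2$ have center $b_z$ and radius $10L-\rho+0.01$.
All points $a_{z'}$ lie in $D_1$, and all points $b_{z'}$ lie in $D_2$.
By Observation~\ref{obs:dist}, $a^*\in D_1$ and $b^*\in D_2$.
Each $f_{st}$ has either $t\leq x$, and then lies in $D_1$, or $s\geq x$, and then lies in $D_2$.
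The same holds for $g_{st}$ with $y$ in place of $x$.
So the disks cover $P$, and Lemma~\ref{lem:tree}(1) gives $\Delta^*\leq 32L+0.03$.

Conversely, suppose that $\Delta^*\leq 32L+1/4$.
Lemma~\ref{lem:tree}(2) gives a covering pair of cost at most $32L+1/4$ with $r_1,r_2\leq 16L+1/8$.
We first locate its centers.
Assume without loss of generality that $a^*\in D_1$.
Every point of $P$ other than $a^*$ and the points $a_z$ is farther than $17L$ from $a^*$, so $c_1$ is $a^*$ or some $a_z$.
It follows that $b^*\notin D_1$. Thus $b^*\in D_2$, and likewise $c_2$ is $b^*$ or some $b_{z'}$.

Suppose that $c_1=a^*$.
Then the points $f_{st}$ are not in $D_1$, so they are in $D_2$.
This forces $c_2\neq b^*$ and $r_2\geq 9.9L$, and we have $|c_1c_2|\geq 21.9L$.
Covering a point $a_z$ requires $r_1\geq 9.9L$ or $r_2\geq 11.9L$.
In both cases the cost exceeds $33L$, a contradiction.
The case $c_2=b^*$ is symmetric.
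Hence $c_1=a_z$ and $c_2=b_{z'}$ for some $z,z'\in Z$.

Write $r_1=10L+\rho$ and $r_2=10L+\sigma$.
By Observation~\ref{obs:dist}, covering $a^*$ and $b^*$ gives $\rho,\sigma\geq -M$, and the bound on the cost gives $\rho+\sigma\leq 1/4$.
In particular, $\rho,\sigma\leq M+1/4$.

Since $|\rho+z/2|<3M$, there are consecutive elements $x<t$ of $\bar X$ with $x\leq\rho+z/2<t$.
Then $f_{xt}\notin D_1$, so $f_{xt}\in D_2$ and $\sigma\geq -x+z'/2$.
This excludes $x=-3M$, and therefore $x\in X$.
The same argument for the points $g_{st}$ yields an element $y\in Y$, and altogether
\[
\rho\geq x-z/2,\qquad \rho\geq y+z/2,\qquad \sigma\geq -x+z'/2,\qquad \sigma\geq -y-z'/2 .
\]
The first two inequalities give $\rho\geq (x+y)/2+|x-y-z|/2$.
The average of the last two gives $\sigma\geq-(x+y)/2$.
Hence $|x-y-z|\leq 2(\rho+\sigma)\leq 1/2$, and $x=y+z$ by integrality.
\end{proof}

The set $P$ can be built after sorting $X$ and $Y$, and scaling it by $24$ makes all coordinates integers.

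\begin{theorem}\label{thm:hard}
3SUM on $n$ integers in $[-M,M]$ reduces in $O(n\log n)$ time to the planar MDST problem on $O(n)$ points with integer coordinates of magnitude $O(M^2)$.
\end{theorem}

\end{document}
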